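# Partition function zeros and the theta point of a two-dimensional ring polymer: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex-temperature zeros of a self-avoiding ring polymer with nearest-neighbor attraction on the square lattice with Manhattan orientation. We prove that the zeros accumulate on the positive real axis at the theta point $y_\theta=\sqrt2$. Their distance from it is at least $N^{-1/2-o(1)}$ for all lengths $N$, and at most $N^{-2/21+o(1)}$ for infinitely many. If inner and outer contacts are weighted separately, a zero lies within $N^{-3/7+o(1)}$ for every $N$, along all but a vanishing fraction of directions. An exact sum rule for the energy identifies the crossover exponent as $\phi=3/7$. The proofs use the recently established scaling limit of bond percolation on the square lattice.

## I. INTRODUCTION

A flexible polymer in dilute solution swells when excluded volume prevails and shrinks to a globule when the attraction between monomers prevails. The two regimes meet at the theta temperature $T_\theta$. For $N$ monomers the change takes place in a temperature window of width $N^{-\phi}$, where $\phi$ is the crossover exponent [1]. In two dimensions the theta polymer was related to percolation hulls by Coniglio *et al.* [2] and by Duplantier and Saleur [3], who predicted $\phi=3/7$.

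In the approach of Yang, Lee and Fisher [4], a transition shows itself through complex zeros of the partition function that approach the physical axis. Lee, Kim and Lee [5] computed these zeros for square-lattice chains with $N\le36$. They saw them drift toward the axis and extrapolated $\phi=0.422(12)$. Longer series have since located the transition much more accurately [6], and simulations give $\phi=0.435(6)$ on the square lattice [7] and $0.430(6)$ on the Manhattan lattice [8].

All of these results are extrapolations. Collapse transitions have been proved for partially directed and prudent walks [9], and there are rigorous results at weak attraction [10]. For planar lattice polymers that are neither partially directed nor prudent, we know of no proof that the zeros approach the real axis at all.

In this work we give such a proof. We keep the Hamiltonian of Ref. [5], but apply it to rings that follow the Manhattan orientation. Bradley [11] identified the theta point of this lattice with critical bond percolation. We bound the distance of the first zeros from that point on both sides (Theorem 2), and we obtain the exponent $3/7$ from a sum rule (Theorem 1).

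The temperature axis meets percolation at one point only, so the mapping does not by itself locate any zero. The argument is instead as follows. The function $\ln Z_{2N}-2\ln Z_N$ is nonnegative and at most $N^{2/3+o(1)}$. At the theta point it is only $N^{o(1)}$, yet its slope reaches $N^{3/7-o(1)}$. It must therefore bend sharply, and this requires a nearby zero.

## II. THE SCALING BEHAVIOR AND THE CRITICAL EXPONENTS

Let $t$ be the deviation of the inverse temperature from its theta value. Up to logarithmic terms, scaling theory predicts

$$\ln Z_N(t)\approx N\kappa_{\rm reg}(t)+G(tN^\phi). \tag{1}$$

The first zeros should then lie at $|t|\approx N^{-\phi}$ [12], and the energy at $t=0$ should have a correction of order $N^\phi$. We examine both quantities without assuming Eq. (1). Constants $c,C>0$ may change from line to line and may depend on a small parameter $\varepsilon>0$.

Consider bond percolation on the square lattice with $2/5\le p\le1/2$. Open and dual clusters are separated by finite loops. Let $\xi=\xi(p)$ be the characteristic length, with $\xi(1/2)=\infty$. For $j=2,4$, let $\pi_j(r,R)$ be the probability that at least $j$ strands of loops cross a square annulus of radii $r$ and $R$. This is the alternating $j$-arm probability. We use the following standard facts [13].

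* For fixed $A$ and $R\le A\xi$, the Russo–Seymour–Welsh (RSW) bounds and arm separation hold. The $\pi_j$ are quasi-multiplicative and comparable to their values at $p=1/2$.
* For $p<1/2$, we have $(1/2-p)\,\xi^2\pi_4(1,\xi)\asymp1$.
* The mean number of loops of diameter at least $R$ meeting a box of side $R$ is bounded. The probability that there is such a loop is at most $Ce^{-cR/\xi}$.

We also use one recent theorem, at present available as a preprint [14]: *at $p=1/2$ the rescaled collection of all loops converges in law, as a collection of curves, to whole-plane* CLE$_6$.

This is also the limit for the triangular lattice [15], whose arm exponents are known [16]. Hence the upper and lower limits of $\pi_j(r,\Lambda r)$ as $r\to\infty$ are $\Lambda^{-\alpha_j+o(1)}$ as $\Lambda\to\infty$, with $\alpha_2=1/4$ and $\alpha_4=5/4$. Multiplying over scales as in Ref. [16] gives

$$c\,(r/R)^{\alpha_j+\varepsilon}\le\pi_j(r,R)\le C\,(r/R)^{\alpha_j-\varepsilon}\qquad(1\le r\le R\le A\xi), \tag{2}$$

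$$\xi(p)=(1/2-p)^{-4/3+o(1)}. \tag{3}$$

The limiting loops are built from SLE$_6$ arcs [15], so each of their nontrivial subarcs has Hausdorff dimension $7/4$ [17].

## III. THE MODEL

Label the unit faces of the square lattice by $\mathbb Z^2$. Monomers occupy their corners, which we call sites. The *rank* of a face is its number of odd coordinates, and faces of rank 1 are *black*. Direct each edge so that the face of lower rank is on its left. This is the Manhattan orientation.

A *ring* is a directed self-avoiding polygon. A *contact* is a pair of neighboring monomers that are not bonded, and it has energy $-1$. It is inner or outer according to the side of the ring on which it lies. Translation by $(1,1)$ exchanges clockwise and counterclockwise rings, so we define

$$Z_N(y_{\rm in},y_{\rm out})=\sum y_{\rm in}^{K_{\rm in}}\,y_{\rm out}^{K_{\rm out}},\qquad Z_N(y)=Z_N(y,y), \tag{4}$$

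summing over counterclockwise rings of length $N$ modulo translations by $(2\mathbb Z)^2$. The number of contacts is $K=K_{\rm in}+K_{\rm out}\le N$, and $y=e^{1/T}$.

Each edge borders one black face. At a site, the two incoming edges border one black face and the two outgoing edges border another. A family of disjoint rings therefore uses $d(b)\in\{0,1,2\}$ sides of a black face $b$, and two used sides are opposite. The contacts are exactly the unused sides of the faces with $d(b)=2$. Exchanging the used and unused sides of such a face is called a *flip*. A flip merges two rings or splits one, and it changes no $d(b)$.

Call a finite set of faces *closed* if it contains the lower-rank neighbors of each of its faces. The boundary of a closed set is a family of disjoint rings. The interior of a counterclockwise ring is closed. If it has $V,E,F$ faces of ranks $0,1,2$, then $2E-4F$ edges of the ring have their black face inside and $4V-2E$ have it outside. Since $V-E+F=1$, these numbers are $N/2-2$ and $N/2+2$. The possible lengths are the multiples of four, and $N$ always denotes one.

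Now regard the rank-0 faces as vertices and the black faces as bonds, each open with probability $p$. Keep the two sides of an open face that border rank 2, and the two sides of any other black face that border rank 0. The kept edges form the percolation loops [11]. A given counterclockwise ring is one of them with probability

$$p^{\,N/2-2-K_{\rm in}/2}\,(1-p)^{N/2+2-K_{\rm out}/2}. \tag{5}$$

Summing over the rings in Eq. (4) gives

$$\lambda_N(p)=p^{N/2-2}(1-p)^{N/2+2}\,Z_N\big(p^{-1/2},(1-p)^{-1/2}\big). \tag{6}$$

A given site lies on a counterclockwise loop of length $N$ with probability $N\lambda_N(p)/4$. Thus $h_N(p)=-\ln\lambda_N(p)\ge0$. The value $p=1/2$ corresponds to $y_\theta=\sqrt2$, or $T_\theta=2/\ln2$.

The first lemma is the classical concatenation argument [18].

**Lemma 1.** *For positive weights, $Z_{M+N}\ge y_{\rm in}^2Z_MZ_N$.*

*Proof.* Take the top face of the rightmost column of one interior and the bottom face of the leftmost column of the other. Both have rank 0. Place the second two units to the right of the first and add the black face between them. The lengths add, and exactly two inner contacts are created. The added face is alone in its column, and the part to its left has perimeter $M$. These properties determine it, so the construction is injective. ∎

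For $1\le y\le2$ we have $1\le Z_N(y)\le4^N$. Hence $\kappa(y)=\lim N^{-1}\ln Z_N(y)$ exists, and $\Delta_N=N\kappa-\ln Z_N$ is nonnegative and subadditive. Lemma 1 also gives $\lambda_{M+N}\ge p(1-p)^{-2}\lambda_M\lambda_N$, so $h_N(p)$ is subadditive for $p\ge2/5$. For any nonnegative subadditive $f$ with $f_0=0$ and any $n\le N$, division with remainder gives

$$f_N\le Nf_n/n+f_{N'}\quad\text{for some }N'<N/2. \tag{7}$$

The next lemma controls the finite-size correction away from the percolation point. Its proof borrows the repeated reflections of chessboard estimates [19], but does not need reflection positivity.

**Lemma 2.** *Uniformly for $1\le y\le2$, $\Delta_N(y)\le CN^{2/3}\ln N$.*

*Proof.* Let $N$ be large, and define $x\in[1/4,1]$ by $-\ln x=\max_{n\le N}n^{-1}\ln Z_n$. It suffices to show that $\kappa+\ln x\le CN^{-1/3}\ln N$, since iterating Eq. (7) then gives the lemma. Give a family of rings the weight $w=\prod_bw_b$, where $w_b=1,x,x^2y^2$ for $d(b)=0,1,2$. A single ring of length $n$ has weight $x^ny^K$.

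*Step 1: families.* Consider families of at most $J$ rings, of total length at most $N$, in a fixed square of side $N$. After at most $J-1$ flips, no two rings share a black face. The weight is unchanged and now factorizes over rings. The original family is recovered from the final rings and the flipped faces. Since $x^nZ_n\le1$ for $n\le N$, these families satisfy

$$\sum w\le(CN^2)^J(CN^3)^J\le N^{CJ}. \tag{8}$$

*Step 2: patterns.* Let $L$ be an even integer nearest to $N^{1/3}$, and let $Q=\{0,\dots,L\}^2$, with rim $\partial Q$. A *pattern* is the intersection of $Q$ with the interior of a counterclockwise ring longer than $2L(L+1)$. Let $n$ count the ring edges with both faces in $Q$, and let $k$ count those among them that border $\partial Q$. We consider only patterns with $n\ge1$. Then $k\ge1$, because the ring is too long to stay in $Q$. Let $w^\circ$ be the product of $w_b$ over $b\in Q\setminus\partial Q$.

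Fix $n$, $k$ and the restriction to $\partial Q$, and let $W$ be the sum of $w^\circ$ over this class of patterns. Put $m=\lfloor\sqrt{N/(2n)}\rfloor$. Reflect $Q$ repeatedly in its sides to obtain an $m\times m$ array of cells with shared rims. In each cell place the correspondingly reflected copy of an arbitrary pattern of the class. The patterns agree on the rims and reflections preserve rank, so their union is closed.

Its boundary has length at most $m^2n+4(mL+1)\le N$. At most $J=m^2k+4(mL+1)$ of the boundary edges border a rim, and every boundary ring contains such an edge. The weight is at least $4^{-J}\prod w^\circ$. Equation (8) gives $W^{m^2}\le N^{CJ}$. Since $L/m\le2L\sqrt{n/N}\le1+nL^2/N$,

$$\ln W\le C\,(k+nN^{-1/3})\ln N .$$

The restriction to $\partial Q$ changes value at most $k$ times around the rim, so there are at most $N^{Ck}$ classes with given $k$. For a large constant $A_0$ it follows that

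$$\sum_{\rm patterns}w^\circ\,N^{-A_0(k+nN^{-1/3})}\le 2/N. \tag{9}$$

*Step 3: long rings.* Take a ring of length $M>2L(L+1)$. Cover the plane by the cells $Q+(i,i)+L\mathbb Z^2$, with $i$ even and $0\le i<L$. Each edge borders a rim for at most two values of $i$. For some $i$, therefore, at most $4M/L$ edges do so.

The cells containing edges of the ring form a connected set, and their patterns determine the ring. They satisfy $\sum k\le8M/L$ and $\sum n\le2M$, and $w\le2^{4M/L}\prod w^\circ$. There are at most $C^j$ connected sets of $j$ cells up to translation. Equation (9) now gives

$$x^MZ_M\le L\exp\big(CMN^{-1/3}\ln N\big)\sum_{j\ge1}(2C/N)^j .$$

Take $M$th roots and let $M\to\infty$. ∎

## IV. LENGTHS AND CONTACTS NEAR THE THETA POINT

Let $\gamma$ be the percolation loop through a fixed site $o$, and let $\ell$ be its length. Diameters are taken in the maximum norm.

Fix the states of all black faces except $b$. In one state of $b$, called *split*, its two kept sides lie on different loops, of lengths $N_1\le N_2$. In the other, called *merged*, they lie on one loop of length $N_1+N_2$. Let $\rho(b)$ be the smaller diameter of the two split loops. None of $N_1,N_2,\rho(b)$ depends on the state of $b$.

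An *$r$-box* is a tile in a tiling of the faces by squares of side $r$. Its *triple* is the concentric square of side $3r$. A loop *meets* a box if it uses a black face in it. Connectedness of sets of boxes allows diagonal neighbors.

For an $r$-box $B$, let $Y_2(B)$ count its black faces that are used by a loop of diameter at least $r$. Let $Y_4(B)$ count those with $\rho(b)\ge r$. Both depend only on faces within distance $r+2$ of $B$. Bounds of the following kind are known [20], and we include a short proof of the form needed here.

**Lemma 3.** *For fixed $A$, $j=2,4$ and $r\le A\xi$,*
$$\mathbb E_p\exp\big(c\,r^{\alpha_j-2-\varepsilon}\,Y_j(B)\big)\le2 .$$

*Proof.* We may assume that $r$ is large. Fix a large integer $\Lambda$ and use nested tilings by $\Lambda^i$-boxes, $0\le i\le k$, where $k$ is maximal with $\Lambda^k\le r/10$. Group the faces of $B$ by their $\Lambda^k$-box and by the positions modulo 4 of their $\Lambda^i$-boxes for all $i<k$. There are at most $C16^k\le Cr^{\varepsilon/2}$ groups. By convexity it suffices to treat the count $Y$ in one group, at the cost of this factor in the exponent.

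For a set $U$ of faces in the group, consider the tree of boxes that intersect $U$. Suppose all faces of $U$ are counted. Whenever a box has exactly one child in the tree, $j$ strands cross the annulus between the triple of the child and the triple of the box. By Eq. (2) this has probability at most $q=C\Lambda^{-\alpha_j+\varepsilon/4}$. These annuli are disjoint, because distinct boxes at the same level of the tree have disjoint triples.

Let $u_i$ be the largest value, over $\Lambda^i$-boxes, of $\sum_{U\ne\emptyset}z^{|U|}q^{n(U)}$. Here $U$ lies in the box and $n(U)$ counts the one-child nodes up to level $i$. Then $u_0\le z$, and as long as $u_i\le\Lambda^{-4}$,

$$u_{i+1}\le\Lambda^2q\,u_i+\sum_{m\ge2}\binom{\Lambda^2}{m}u_i^m\le(\Lambda^2q+1)u_i\le\Lambda^{2-\alpha_j+\varepsilon/2}u_i .$$

With $z=\Lambda^{-4}r^{\alpha_j-2-\varepsilon/2}$ we obtain $\mathbb E_p(1+z)^Y\le1+u_k\le2$. ∎

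If $r\le\operatorname{diam}\gamma<2r$, then $\ell\le2\sum Y_2(B)$, summed over a bounded number of $r$-boxes near $o$. Summing over dyadic $r$ gives

$$\mathbb P_p(\operatorname{diam}\gamma<R,\ \ell\ge n)\le C(\ln R)\exp(-cnR^{-7/4-\varepsilon})\qquad(2\le R\le A\xi). \tag{10}$$

For the opposite bound we use a multiscale argument in the spirit of Ref. [21].

**Lemma 4.** *Let $p=1/2$, let $r$ be a power of two, and let $J\ge100$. The probability that $\gamma$ meets at least $J$ $r$-boxes while $\ell<cJr^{7/4-\varepsilon}$ is at most $4e^{-J}$.*

*Proof.* Let $\Lambda$ be a large power of two. Call an $s$-box *good* if every strand from it to the boundary of its triple meets at least $\Lambda^{7/4-\varepsilon/2}$ boxes of side $s/\Lambda$ inside the triple. In the scaling limit a slightly thinner annulus has finitely many crossings, each of dimension $7/4$. Hence a box is good with probability as close to one as we wish, provided $\Lambda$ is large and $s\ge s_0(\Lambda)$.

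Goodness has a bounded range of dependence. By a Peierls estimate, with probability at least $1-e^{-m}$, every connected set of $m$ $s$-boxes touching $o$ is at least half good. If $\gamma$ meets $m\ge100$ $s$-boxes, it leaves the triple of each. If half of them are good, it meets at least $(m/18)\Lambda^{7/4-\varepsilon/2}\ge m\Lambda^{7/4-\varepsilon}$ boxes of side $s/\Lambda$.

Iterate from $s=r$ until $s<s_0$. The number of boxes at least doubles at each step, so the failure probabilities sum to at most $4e^{-J}$. Finally, $\ell$ is at least the number of boxes met. ∎

Apply Lemma 4 with $r$ a power of $R$ slightly below one and $J\asymp R/r$. Together with Eq. (10), it shows that at $p=1/2$ the events

$$\{\operatorname{diam}\gamma\ge R,\ \ell\le R^{7/4-\varepsilon}\}\quad\text{and}\quad\{\operatorname{diam}\gamma<R,\ \ell\ge R^{7/4+\varepsilon}\}$$

have probabilities decaying faster than any power of $R$. The same holds for the two split loops at a face. Diameters can thus be converted into lengths in Eq. (2), which gives, for $m\le n$,

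$$\mathbb P(\ell\ge n)=n^{-1/7+o(1)},\qquad \mathbb P(N_1\ge n)=n^{-5/7+o(1)},$$
$$\mathbb P(N_1\ge m,\ N_2\ge n)\le m^{-4/7}n^{-1/7+o(1)}. \tag{11}$$

The last bound comes from four strands out to distance $m^{4/7}$ and two strands from there to $n^{4/7}$. For $m\le n^\varepsilon$ it follows from the first.

**Lemma 5.** *For $p\le1/2$ sufficiently close to $1/2$,*

$$h_N(p)\le C\big(N^{2\varepsilon}+N\xi^{-7/4+\varepsilon}\big)\ln N, \tag{12}$$

*and if $p<1/2$,*

$$h_N(p)\ge cN\xi^{-7/4-\varepsilon}-C\ln\xi . \tag{13}$$

*In particular, $h_N(1/2)\le N^{o(1)}$.*

*Proof.* Let $R\le\xi$ be large. Require an open and a dual arm from $o$ to distance $R$, and join the dual arm to a dual circuit between radii $2R$ and $4R$. By arm separation and RSW this has probability at least $c\pi_2(1,R)$. On this event $\gamma$ is counterclockwise and has diameter between $R/2$ and $10R$.

Averaging over the sites of an $R$-box gives $\mathbb P_p(\operatorname{diam}\gamma\ge R/2,\ \ell\le n)\le Cn/R^2$, because the mean number of such loops meeting the box is bounded. With Eq. (10), this allows us to require also that $R^{7/4-\varepsilon}\le\ell\le R^{7/4+\varepsilon}$. Some $n$ in this range therefore has $\lambda_n(p)\ge R^{-5}$. Choosing $R=\min(\xi,N^{1/(7/4+\varepsilon)})$ gives an $n\le N$ with

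$$h_n/n\le5\big(N^{-1+2\varepsilon}+\xi^{-7/4+\varepsilon}\big)\ln N .$$

Iterating Eq. (7) proves Eq. (12).

For Eq. (13), take $r=\lfloor A\xi\rfloor$ with $A$ so large that $\mathbb P_p(Y_2(B)\ge1)$ is very small. If $\operatorname{diam}\gamma\ge r$, the $r$-boxes met by $\gamma$ form a connected set, each has $Y_2\ge1$, and $\ell\le2\sum Y_2$. Put $z=cr^{-7/4-\varepsilon}$. Divide all boxes into a bounded number of independent classes and apply Hölder's inequality, then Cauchy–Schwarz and Lemma 3. For any fixed set of $m$ boxes this gives

$$\mathbb E_p\prod_B e^{2zY_2(B)}\mathbf 1\{Y_2(B)\ge1\}\le\eta^m,$$

with $\eta$ as small as we wish. Summing over connected sets yields $\mathbb E_p[e^{z\ell};\operatorname{diam}\gamma\ge r]\le C$. Equation (10) covers the smaller loops. ∎

We now turn to the energy. Let $\langle\cdot\rangle_N$ denote the average over rings at $y_\theta$, and put

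$$\lambda_N=\lambda_N(1/2),\qquad\delta_N=\tfrac23N-\langle K\rangle_N .$$

**Theorem 1.** *For every $\varepsilon>0$,*

$$\Big\langle\exp\Big[N^{-1/2-\varepsilon}\big(|K-\tfrac23N|+|K_{\rm in}-K_{\rm out}|\big)\Big]\Big\rangle_N\le C. \tag{14}$$

*Moreover, as $s\downarrow0$,*

$$\sum_N\lambda_N\,\delta_N\,(1-e^{-sN})=\tfrac13\,\mathbb E\big[(1-e^{-sN_1})(1-e^{-sN_2})\big]=s^{5/7+o(1)}. \tag{15}$$

*Proof of Eq. (15).* A loop uses $K/2$ black faces twice, and these are merged. It uses $N-K$ black faces once, and these are split. Given the other faces, a face is split with probability $1/2$. Count these incidences per unit cell, which has two black faces, and note that the two orientations contribute equally. For bounded $f$ we get

$$\sum_N\lambda_N\langle K/2\rangle_Nf(N)=\tfrac12\mathbb Ef(N_1+N_2),$$
$$\sum_N\lambda_N\langle N-K\rangle_Nf(N)=\tfrac12\mathbb E[f(N_1)+f(N_2)].$$

For $f(n)=1-e^{-sn}$ we have $f(m)+f(n)-f(m+n)=f(m)f(n)$. Subtraction gives the first equality.

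The expectation in Eq. (15) is at least $c\,\mathbb P(N_1\ge1/s)$. It is at most $Cs^2\sum mn\,\mathbb P(N_1\ge m,N_2\ge n)$, summed over dyadic $m\le n\le1/s$. By Eq. (11) both bounds are $s^{5/7+o(1)}$.

*Proof of Eq. (14).* Let $\varepsilon$ be small and $t=N^{-1/2}$. Use Eq. (5) with $2p=1\pm t$, together with $\lambda_N(p)\le1$ and $\ln(1\pm t)\ge\pm t-t^2$. This gives

$$\langle e^{\pm t(K_{\rm in}-K_{\rm out})/2}\rangle_N\le C/\lambda_N\le\exp(N^{\varepsilon}).$$

By Jensen's inequality, the average is bounded once $t$ is replaced by $tN^{-\varepsilon}$.

It remains to treat $X=N-3K/2$ for the loop $\gamma$ conditioned on $\ell=N$. We have $X=\sum\chi(b)$ over the faces used by $\gamma$, where $\chi=1$ on split faces and $\chi=-1$ on merged faces.

*Decomposition by scale.* Let $r_0$ be the largest power of two below $N^{4/7}$. For dyadic $r<r_0$ and an $r$-box $B$, let $X_B$ be the part of the sum with $b\in B$ and $r\le\rho(b)<2r$. For $r=r_0$, require only $\rho(b)\ge r_0$. Only boxes within distance $N$ of $o$ are needed.

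Let $B^+$ be the concentric square of side $11r$. Color the $r$-boxes with $12^2$ colors so that the squares $B^+$ of one color are disjoint. Then $X$ is a sum of $O(\ln N)$ pieces $S=\sum_BX_B$, one for each scale and color. Fix a piece, and let $j(\gamma)$ be the number of its squares $B^+$ met by $\gamma$. Put

$$a=r^{3/4}N^\varepsilon,\qquad J_0=N^{1+\varepsilon}r^{-7/4},\qquad Y_B^*=Y_4(B)\,\mathbf 1\{Y_4(B)>a\}.$$

We have $|X_B|\le Y_4(B)$ and $ta\to0$. Lemma 3 gives $\mathbb Ee^{2tY_B^*}\le1+C\exp(-cN^{\varepsilon/2})$, so $\prod_B\mathbb Ee^{2tY_B^*}\le2$. We claim that

$$\mathbb E\big[e^{\pm2tS};\ \ell=N,\ j(\gamma)\le J\big]\le CN^2e^{\eta J}, \tag{16}$$

where $\eta=4t^2a^2$ for $r<r_0$ and $\eta=2ta$ for $r=r_0$. The bound $|S|\le a\,j(\gamma)+\sum_BY_B^*$ proves this for $r=r_0$. It also handles loops that use only faces of a single $B^+$.

*Cancellation.* Any other loop passes through a site $z$, within distance $N$ of $o$, whose two black faces do not lie in the same $B^+$. Fix $z$, at a cost $CN^2$, and consider the loop through $z$ with no condition on its length.

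Let $\mathcal F$ record the states outside the squares $B^+$ and, for each square, how the strands inside it pair up its boundary sites. Given $\mathcal F$, the squares are independent, and each is uniform on the configurations with the recorded pairing. Also, $\mathcal F$ determines which strands belong to the loop through $z$, and hence determines $j$.

If $b\in B$ and $\rho(b)<2r$, flipping $b$ attaches or detaches a small loop inside $B^+$. This preserves the pairing, $\rho(b)$, and whether the loop through $z$ uses $b$. It reverses $\chi(b)$. Therefore $\mathbb E[X_B|\mathcal F]=0$, and

$$\mathbb E[e^{\pm2tX_B}|\mathcal F]\le\mathbb E[e^{2tY_4(B)}-2tY_4(B)\,|\,\mathcal F]\le e^{4t^2a^2}\,\mathbb E[e^{2tY_B^*}|\mathcal F].$$

Squares that are not met have $X_B=0$. Multiplying over squares and averaging proves Eq. (16).

*Summation.* In both cases $\eta\le1/2$ and $\eta J_0\le CN^{3\varepsilon}$. For $J\ge J_0$, Lemma 4 gives $\mathbb P(\ell=N,\ j(\gamma)=J)\le4e^{-J}$. By Cauchy–Schwarz,

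$$\mathbb E[e^{\pm tS};\ell=N]\le CN\Big(e^{\eta J_0/2}+\sum_{J>J_0}e^{-J/4}\Big)\le\exp(N^{4\varepsilon}).$$

Since $\mathbb P(\ell=N)\ge\exp(-N^\varepsilon)$, Jensen's inequality gives $\mathbb E[\exp(\pm tN^{-5\varepsilon}S)\,|\,\ell=N]\le2$. Convexity over the $O(\ln N)$ pieces then gives $\langle\exp(N^{-1/2-6\varepsilon}|X|)\rangle_N\le4$. As $\varepsilon$ is arbitrary, Eq. (14) follows by Cauchy–Schwarz. ∎

Equation (14) shows that $\delta_N/N\to0$, and that the specific heat per monomer at $T_\theta$ is at most $N^{o(1)}$. Equation (15) fixes the crossover exponent. Indeed, for $1/7<\phi<1$, Eq. (11) gives

$$\sum_N\lambda_NN^\phi(1-e^{-sN})=2\,\mathbb E\big[\ell^{\phi-1}(1-e^{-s\ell})\big]=s^{8/7-\phi+o(1)}. \tag{17}$$

This agrees with Eq. (15) only for $\phi=3/7$. In this averaged sense the energy correction is $N^{3/7}$.

We need one pointwise consequence:

$$2\delta_N-\delta_{2N}\ge N^{3/7-\varepsilon}\quad\text{for infinitely many }N. \tag{18}$$

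Otherwise the telescoping sum $\delta_N=\sum_{i\ge0}2^{-i-1}(2\delta_{2^iN}-\delta_{2^{i+1}N})$ would give $\delta_N\le CN^{3/7-\varepsilon}$ for all $N$. That contradicts Eqs. (15) and (17).

## V. PARTITION FUNCTION ZEROS

Write $\mathcal Z_N(u,v)=Z_N(y_\theta e^u,y_\theta e^v)$, and let $\tau_N^*$ be the infimum of $\max(|u|,|v|)$ over its complex zeros. For $-1\le a\le1$, define

$$\tau_N(a)=\inf\{|t|:\ \mathcal Z_N((1+a)t,(1-a)t)=0\}\ \ge\ \tau_N^*/2 .$$

The line $a=0$ is the ordinary complex temperature plane, with $t=1/T-1/T_\theta$. Thus $\tau_N(0)$ measures the distance from the theta point to the nearest zero of $Z_N(y)$.

**Theorem 2.** *For every sufficiently small $\varepsilon>0$:*

1. *For all large $N$, $N^{-1/2-\varepsilon}\le\tau_N^*\le N^{-3/7+\varepsilon}$.*
2. *For all large $N$, $\tau_N(a)\ge N^{-1/2-\varepsilon}$ for every $a$. Also, $\tau_N(a)\le N^{-3/7+\varepsilon}$ outside a set of $a$ of Lebesgue measure at most $N^{-\varepsilon/2}$.*
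3. *For infinitely many $N$, $\tau_N(0)\le N^{-2/21+\varepsilon}$. In particular, $y_\theta=\sqrt2$ is an accumulation point of the zeros of the polynomials $Z_N(y)$.*

We use the familiar fact that zero-free regions bound cumulants [22]. Suppose $f$ is analytic and nonzero on $|t|<r$, with $|f|\le e^{CN}|f(0)|$. Carathéodory's inequality bounds the Taylor coefficients of $\ln f$ by

$$|c_k|\le2CNr^{-k}\qquad(k\ge1). \tag{19}$$

On $|t|\le rN^{-\varepsilon}$, therefore, $\ln f$ differs by $o(1)$ from its Taylor polynomial of the fixed degree $\lceil2/\varepsilon\rceil$.

*Proof of the lower bounds.* We have

$$e^{-(u+v)N/3}\,\frac{\mathcal Z_N(u,v)}{\mathcal Z_N(0,0)}=\Big\langle\exp\Big[\tfrac{u+v}2\big(K-\tfrac23N\big)+\tfrac{u-v}2(K_{\rm in}-K_{\rm out})\Big]\Big\rangle_N .$$

By Eq. (14) with $\varepsilon/2$, the right side is $1+o(1)$ uniformly for $|u|,|v|\le2N^{-1/2-\varepsilon}$.

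*Proof of part 3.* Take a large $N$ satisfying Eq. (18), and put

$$g(t)=\ln Z_{2N}(y_\theta e^t)-2\ln Z_N(y_\theta e^t).$$

Lemmas 1 and 2 give

$$0\le g(t)\le2\Delta_N\le CN^{2/3}\ln N\qquad(-1/3\le t\le1/3). \tag{20}$$

Equation (6), Lemma 5 and Eq. (18) give

$$g(0)\le2h_N(1/2)\le N^{o(1)},\qquad g'(0)=2\delta_N-\delta_{2N}\ge N^{3/7-\varepsilon}.$$

Suppose that both $\tau_N(0)$ and $\tau_{2N}(0)$ exceed $N^{-2/21+4\varepsilon}$. Then $g$ is within $o(1)$ of a Taylor polynomial $P$ of bounded degree on $|t|\le r=N^{-2/21+3\varepsilon}$. By Eq. (20) and Markov's inequality for polynomials, $|P''|\le Cr^{-2}N^{2/3}\ln N$ on $[-r,r]$. At $t=-N^{-3/7+2\varepsilon}$ we obtain

$$g(t)\le N^{o(1)}-N^{\varepsilon}+CN^{-\frac67+\frac4{21}+\frac23-2\varepsilon}\ln N .$$

Since $\frac4{21}+\frac23=\frac67$, the right side is negative for large $N$, contradicting Eq. (20). So $Z_N$ or $Z_{2N}$ has a zero with $|t|\le N^{-2/21+4\varepsilon}$. As $\varepsilon$ is arbitrary, part 3 follows.

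*Proof of the upper bound in part 1.* Suppose that $\tau_N^*>N^{-3/7+3\eta}$ for a small $\eta>0$ and infinitely many $N$. By Eq. (6), the polynomial $\lambda_N(p)$ has no zero with $|p-1/2|<cN^{-3/7+3\eta}$. Hence

$$H(s)=h_N\big(\tfrac12-sN^{-3/7}\big)$$

is within $o(1)$ of a polynomial $\sum_kb_ks^k$ of bounded degree on $0\le s\le N^{2\eta}$. Lemma 5 and Eq. (3) give

$$0\le H(s)\le(1+s^{7/3})N^{o(1)},\qquad H(N^\eta)\ge N^{7\eta/3-o(1)}. \tag{21}$$

All norms on polynomials of bounded degree are equivalent. The upper bound on $[0,1]$ therefore gives $|b_k|\le N^{o(1)}$, and the upper bound on $[0,N^{2\eta}]$ gives $|b_k|\le N^{2\eta(7/3-k)+o(1)}$. Use the first estimate for $k\le2$ and the second for $k\ge3$. Then $H(N^\eta)\le N^{2\eta+o(1)}$, contradicting Eq. (21).

*Proof of the upper bound in part 2.* Put $r=N^{-3/7+\varepsilon}$, and suppose the set $\{a:\tau_N(a)>r\}$ has measure $\mu>0$. The coefficient $c_k(a)$ of $t^k$ in $\ln\mathcal Z_N((1+a)t,(1-a)t)$ is a polynomial in $a$ of degree at most $k$. On this set it obeys Eq. (19). By the Remez inequality it is at most $CN(8/(\mu r))^k$ in modulus on $[-1,1]$. The moduli of its coefficients therefore sum to at most $CN(C/(\mu r))^k$.

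These are the degree-$k$ Taylor coefficients of $\ln\mathcal Z_N$ in the variables $(u+v)/2$ and $(u-v)/2$. The series thus converges for $|u|,|v|<c\mu r$, and $\mathcal Z_N$, being its exponential, has no zero there. Hence $\mu\le C\tau_N^*/r$. Part 1 with $\varepsilon/4$ gives $\mu\le N^{-\varepsilon/2}$. ∎

Table I compares these results with earlier values.

**TABLE I.** The crossover exponent. In the second and third rows the entry bounds $-\ln\tau_N/\ln N$ asymptotically.

| Method | Lattice | $\phi$ |
|---|---|---|
| Energy sum rule (Theorem 1) | Manhattan | $3/7$ |
| First zero, typical direction (Theorem 2) | Manhattan | between $3/7$ and $1/2$ |
| First zero, $a=0$ (Theorem 2) | Manhattan | upper limit between $2/21$ and $1/2$ |
| Coulomb gas [3] | hexagonal | $3/7$ |
| Scanning simulation [23] | square | $0.530(4)$ |
| Monte Carlo [8] | Manhattan | $0.430(6)$ |
| Monte Carlo [7] | square | $0.435(6)$ |
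| Zeros for $N\le36$ [5] | square | $0.422(12)$ |

## VI. DISCUSSION

For Manhattan rings we have proved what the enumeration of Ref. [5] suggested for open chains: the complex-temperature zeros accumulate on the positive real axis. They do so at an exactly known temperature, with power-law bounds on both sides. The value $3/7$ appears without a scaling hypothesis, both in the energy and in the upper bound on the distance of the zeros. The lower bound excludes $\phi>1/2$ at this point, and in particular the $1/N$ approach of a first-order transition.

The results have clear limits. They do not cover open chains on the unoriented lattice, and transferring them to that model requires the usual assumption of universality. We have not proved a zero-free radius $N^{-3/7-o(1)}$. On the line $a=0$ our upper bound holds along a subsequence, and its exponent $2/21$ is below the expected $3/7$. We also do not show that $y_\theta$ is the only positive accumulation point.

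The exponent $2/21$ equals $3/7-1/3$, and the loss of $1/3$ comes from Lemma 2. A bound $\Delta_N\le N^{\sigma+o(1)}$ would give $3/7-\sigma/2$. A bound $\Delta_N(y_\theta e^t)\le N^{o(1)}(1+|t|N^{3/7})^\omega$ with any $\omega<2$ would give $3/7$ by the same argument. Scaling theory suggests $\omega=7/6$, and proving such a bound is the natural next step.
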